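\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LCP}{LCP}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Counting Unique-Sink Orientations\\ with Binary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foniok, G\"artner, Klaus and Sprecher proved that linear complementarity
problems with P-matrices induce $2^{\Theta(n^3)}$ orientations of the
$n$-cube, and that K-matrices already induce that many. We give a short,
self-contained proof. The lower bound comes from an explicit family of
integer matrices whose entries can be recovered from the orientation by
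counting edges. A variant of the construction shows that the exponent is
$(1+o(1))n^3$ for both classes.
\end{abstract}

\section{Introduction}

The behavior of simple principal pivoting methods on a P-matrix linear
complementarity problem is recorded by a unique-sink orientation (USO)
of a cube. Few USOs arise in this way. By the main theorem of Foniok,
G\"artner, Klaus and Sprecher~\cite{FGKS}, there are $2^{\Theta(n^3)}$
of them in dimension~$n$, and the same is true if only K-matrices are
allowed. Most of the work in~\cite{FGKS} goes into the lower bound.

Here we obtain that bound by writing an arbitrary matrix of about
$(n/3)^2$ integers, each with about $n/3$ bits, directly into a
K-matrix. Each of these integers then equals the number of edges that
leave a certain subcube in a certain coordinate. We also prove the upper
bound from first principles. The only result used without proof is the
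one behind the terminology, namely that the induced orientations are
USOs.

\subsection*{Unique-sink orientations}

Our notation is that of~\cite{FGKS}. We write $[n]=\{1,\dots,n\}$, and
use $\one$ for an all-ones vector, $e_j$ for a unit vector and $I_n$ for
the identity matrix. For $v\in\{0,1\}^n$ and $i\in[n]$, flipping the
$i$th bit of~$v$ gives the vector $v\oplus i$. The \emph{$n$-cube} has
vertex set $\{0,1\}^n$, and $v$ is joined to $v\oplus i$ by an edge
\emph{in coordinate~$i$}. Fixing some of the bits defines a
\emph{subcube}. A \emph{unique-sink orientation} directs the edges in
such a way that each subcube has exactly one sink~\cite{SW,SzW}.

\subsection*{Linear complementarity problems}

Given $M\in\R^{n\times n}$ and $q\in\R^n$, the problem $\LCP(M,q)$ asks
for $w,z\ge0$ with $w-Mz=q$ and $w^Tz=0$. We always assume that $M$ is a
\emph{P-matrix}, that is, $\det M_{BB}>0$ for every principal
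submatrix~$M_{BB}$.

For $B\subseteq[n]$, form $A_B$ from $I_n$ by replacing the columns
indexed by~$B$ with the corresponding columns of~$-M$. Then
\begin{equation}\label{eq:det}
\det A_B=(-1)^{|B|}\det M_{BB}\ne0,
\end{equation}
where the empty determinant is~$1$. Hence the system
\begin{equation}\label{eq:basic}
w-Mz=q,\qquad w_j=0\ \ (j\in B),\qquad z_j=0\ \ (j\notin B)
\end{equation}
has exactly one solution. Its $i$th \emph{basic value} $(A_B^{-1}q)_i$
is $z_i$ for $i\in B$ and $w_i$ for $i\notin B$. The basic values
\emph{at a vertex}~$v$ are those for $B=\{j:v_j=1\}$.

If no basic value at any vertex is zero, the problem is
\emph{nondegenerate}. It then \emph{induces} the orientation
\begin{equation}\label{eq:uso}
v\to v\oplus i\quad:\Leftrightarrow\quad
\text{the $i$th basic value at $v$ is negative},
\end{equation}
which is a USO by a theorem of Stickney and Watson~\cite{SW}.

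\section{P-USOs and K-USOs}

A P-matrix with no positive entry off the diagonal is called a
\emph{K-matrix}. For example, a triangular matrix with unit diagonal and
nonpositive entries elsewhere is a K-matrix, because all its principal
minors equal~$1$.

The orientations induced by nondegenerate problems with a P-matrix are
the \emph{P-USOs}. Those for which the matrix can be chosen to be a
K-matrix are the \emph{K-USOs}. As
\[
\text{K-USOs}\subseteq\text{P-USOs},
\]
it is enough to bound the larger class from above and the smaller one
from below.

\section{Counting USOs}

We count labelled orientations. Passing to isomorphism classes divides
the counts by at most $2^nn!$, which affects none of the asymptotic
statements.

Matou\v{s}ek~\cite{Mat} showed that the $n$-cube has $n^{\Theta(2^n)}$
USOs altogether. Develin~\cite{Dev} used sign vectors of polynomials to
prove that only $2^{O(n^3)}$ of them come from linear programs over
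combinatorial cubes. The upper bound for P-USOs in~\cite{FGKS} follows
the same route, through a theorem of Warren~\cite{War}. We keep this
reduction and include a short proof of the estimate that it needs.

The only earlier proof of the lower bound that we know is the one
in~\cite[Section~3.3]{FGKS}. It perturbs the entries of a triangular
matrix one at a time, placing an entry among exponentially many
thresholds. The thresholds are polynomials in the entries chosen before.
The proof therefore needs a recursive description of the
matrices~$A_B^{-1}$, a parity condition to cancel constant terms, a
genericity argument to separate the thresholds, and growth estimates to
stay among the K-matrices.

We also use triangular matrices and compare entries with thresholds.
However, our thresholds are consecutive half-integers, produced by a
block of the matrix that never changes. All entries can then be chosen
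independently, and none of the four steps is needed.

The table lists the bounds on the binary logarithm of the number of
orientations; its first row evaluates the explicit expressions
in~\cite{FGKS}. The second row gives the $2^{\Theta(n^3)}$ theorem, whose
proof is complete within this section. The third row is a supplement.

\begin{center}
\begin{tabular}{l|ll}
 & K-USOs, lower bound & P-USOs, upper bound\\
\hline
Foniok et al.~\cite{FGKS} & $n^3/24-O(n^2)$ & $n^3+O(n^2)$\\
Theorems \ref{thm:upper} and \ref{thm:lower}
  & $\lfloor n/3\rfloor^3$ & $n^3+O(n^2\log n)$\\
Theorem \ref{thm:sharp} & $n^3-O(n^{8/3})$ &
\end{tabular}
\end{center}

\subsection{An elementary upper bound for P-USOs}

The next lemma is a weak form of Warren's theorem, and we claim no
novelty for it. Its proof is an instance of the critical point method of
real algebraic geometry~\cite{Mil}, with a deformation by high powers of
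the variables as in~\cite[Chapter~12]{BPR}.

\begin{lemma}\label{lem:signs}
Let $p_1,\dots,p_\ell$ be real polynomials in $N$ variables whose
product~$p$ has degree at most~$D$. Then at most $(2D+1)^N$ vectors
$\sigma\in\{-1,1\}^\ell$ occur as $(\sgn p_1(x),\dots,\sgn p_\ell(x))$
with $x\in\R^N$.
\end{lemma}

\begin{proof}
For each $\sigma$ that occurs, pick a point where it occurs. Take $c>0$
so large that
\[
f(x)=c\,p(x)^2-\sum_{j=1}^N x_j^{2D+2}
\]
is positive at all these points. Since $f(x)\to-\infty$ as
$\|x\|\to\infty$, the maximum of~$f$ on the closed set
$\{x:\sigma_ip_i(x)\ge0\text{ for all }i\}$ is attained at some
point~$x^\sigma$. This maximum is positive, so $p(x^\sigma)\ne0$. Thus
$x^\sigma$ has sign vector~$\sigma$ and lies in the interior of the set.
The points $x^\sigma$ are therefore distinct critical points of~$f$, and
on the set~$X$ of these points we have
\begin{equation}\label{eq:reduce}
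x_j^{2D+1}=\frac{c}{2D+2}\cdot\frac{\partial(p^2)}{\partial x_j}(x)
\qquad(j\in[N]).
\end{equation}

As $X$ is finite, every function $X\to\R$ is given by a polynomial. The
right-hand side of~\eqref{eq:reduce} has degree less than~$2D$, so a
monomial with an exponent above~$2D$ agrees on~$X$ with a polynomial of
smaller total degree. By induction on the degree, the $(2D+1)^N$
monomials with all exponents at most~$2D$ span~$\R^X$. Hence
$|X|\le(2D+1)^N$.
\end{proof}

\begin{theorem}\label{thm:upper}
The $n$-cube has at most $2^{n^3+O(n^2\log n)}$ P-USOs.
\end{theorem}

\begin{proof}
Let $A_{B,i}$ be $A_B$ with its $i$th column replaced by~$q$. By Cramer's
rule and~\eqref{eq:det}, the basic value $(A_B^{-1}q)_i$ has the sign of
$(-1)^{|B|}\det A_{B,i}$. These are $n2^n$ polynomials, each of degree at
most~$n$, in the $n^2+n$ entries of $M$ and~$q$. For a nondegenerate
problem their signs are nonzero and determine the orientation.
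Lemma~\ref{lem:signs} leaves at most $(n^22^{n+1}+1)^{n^2+n}$
possibilities.
\end{proof}

\subsection{An explicit lower bound for K-USOs}

\begin{theorem}\label{thm:lower}
For $n\ge3$, the $n$-cube has at least $2^{\lfloor n/3\rfloor^3}$ K-USOs.
\end{theorem}

\begin{proof}
Put $k=\lfloor n/3\rfloor$ and $m=n-2k\ge k$. Let $W$ be the $m\times k$
matrix in which every row is $(1,2,4,\dots,2^{k-1})$. For any $m\times k$
matrix $C=(c_{ij})$ with entries in $\{0,1,\dots,2^k-1\}$, set
\[
M(C)=\begin{pmatrix}I_k&0&0\\0&I_k&0\\-W&-C&I_m\end{pmatrix},
\qquad
q=\begin{pmatrix}-\one\\-\one\\(2^k-\frac12)\one\end{pmatrix}.
\]
The matrix $M(C)$ is triangular, with unit diagonal and nonpositive
entries elsewhere, so it is a K-matrix.

We solve~\eqref{eq:basic} at a vertex $v=(x,y,u)$, where
$x,y\in\{0,1\}^k$ and $u\in\{0,1\}^m$. For $j\le2k$ the $j$th equation is
$w_j-z_j=-1$, which gives $z_j=v_j$. The remaining equations then read
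\begin{equation}\label{eq:key}
w_{2k+i}-z_{2k+i}=2^k-\tfrac12-(Wx)_i-(Cy)_i\qquad(i\in[m]).
\end{equation}
Every basic value is thus $\pm1$ or half an odd integer, and the problem
is nondegenerate.

Now fix $i\in[m]$ and $j\in[k]$. By \eqref{eq:uso} and~\eqref{eq:key},
the edge in coordinate $2k+i$ leaves the vertex $(x,e_j,0)$ if and only if
\[
(Wx)_i\ge 2^k-c_{ij}.
\]
As $x$ runs through $\{0,1\}^k$, the number $(Wx)_i$ takes each of the
values $0,1,\dots,2^k-1$ once. So \emph{exactly $c_{ij}$ edges leave the
subcube $\{(x,e_j,0):x\in\{0,1\}^k\}$ in coordinate $2k+i$}. The
orientation therefore determines~$C$, and there are
$2^{k^2m}\ge2^{k^3}$ choices of~$C$.
\end{proof}

Theorems \ref{thm:upper} and~\ref{thm:lower} together prove the main
result of~\cite{FGKS}.

\begin{theorem}[Foniok, G\"artner, Klaus and Sprecher]
The numbers of K-USOs and of P-USOs of the $n$-cube are both
$2^{\Theta(n^3)}$. \qed
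\end{theorem}

The same follows for every class that lies between the two, such as the
LP-USOs (see~\cite[Section~2]{FGKS}).

\begin{remark}
For each~$i$, the sign of~\eqref{eq:key} is a Boolean threshold function
of $(x,y)$. That there are $2^{\Omega(k^2)}$ threshold functions is
classical~\cite{Mur,YI}, and binary weights are a standard device in that
subject. The point of the construction is that one K-USO holds linearly
many such functions, chosen independently. Adding many independent
elements to a fixed reference configuration is also a known way to match
bounds of Warren's type; see, for example,~\cite{Sau}.
\end{remark}

\section{The constant in the exponent}

We close by showing that the leading term in Theorem~\ref{thm:upper} is
correct, even for K-USOs. In the proof of Theorem~\ref{thm:lower}, each
coordinate has one role: it carries a binary weight, selects a column
of~$C$, or selects a row. To store more, we let the right-hand side
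assign the roles, and fit several right-hand sides into one cube.

The following lemma does the fitting. It extends the observation
of~\cite[Section~3.4]{FGKS} that an extra column acts on a facet as a
change of right-hand side. Selector bits are used in a similar way for
threshold networks in~\cite{BV}.

\begin{lemma}\label{lem:pack}
Let $M$ be an $m\times m$ K-matrix, let $q^1,\dots,q^r\in\R^m$ with
$r\ge1$, and let $n\ge m+r$. Some K-USO of the $n$-cube has the following
property for all $v\in\{0,1\}^m$, $h\in[r]$ and $i\in[m]$. The edge in
coordinate~$i$ leaves $(v,e_h)$ if the $i$th basic value of
$\LCP(M,q^h)$ at~$v$ is negative, and enters $(v,e_h)$ if that value is
positive.
\end{lemma}

\begin{proof}
By repeating $q^r$ we may assume that $n=m+r$. Choose $q^0$ with
$q^0\ge q^h$ for all~$h$, let $U\ge0$ be the matrix with columns
$q^0-q^h$, and put
\[
\tilde M=\begin{pmatrix}M&-U\\0&I_r\end{pmatrix},\qquad
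\tilde q=\begin{pmatrix}q^0\\-\one\end{pmatrix}.
\]
Each principal minor of $\tilde M$ is $1$ or a principal minor of~$M$, so
$\tilde M$ is a K-matrix. At the vertex $(v,e_h)$, the last $r$ entries
of~$z$ form the vector~$e_h$. The first $m$ equations thus become those
of $\LCP(M,q^0-Ue_h)=\LCP(M,q^h)$ at~$v$. The degenerate right-hand sides
for~$\tilde M$ lie on finitely many hyperplanes, so a small perturbation
of~$\tilde q$ makes the problem nondegenerate while preserving all
nonzero signs.
\end{proof}

\begin{theorem}\label{thm:sharp}
The $n$-cube has at least $2^{n^3-O(n^{8/3})}$ K-USOs. Consequently, the
numbers of K-USOs and of P-USOs are both $2^{(1+o(1))n^3}$.
\end{theorem}

\begin{proof}
Let $n\ge27$ and put
\[
b=\lfloor n^{1/3}\rfloor,\qquad a=\lfloor n/b\rfloor-b,\qquad
m=ab,\qquad k=m-2a.
\]
Then $m+b^2\le n$ and $k=n-O(n^{2/3})$. Split $[m]$ into $b$ groups of
size~$a$. Let $C$ be any $m\times m$ matrix with entries in
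$\{0,\dots,2^k-1\}$ such that $c_{ij}=0$ whenever $i$ and~$j$ are in the
same group. There are $2^{km(m-a)}\ge2^{k^3}$ such matrices, so it
suffices to construct a K-USO from which $C$ can be recovered.

For small $\eps>0$, the matrix
\[
M=I_m-\eps^2(\one\one^T+\eps C)
\]
has negative off-diagonal entries and principal minors close to~$1$, so
it is a K-matrix. For each ordered pair $(G,H)$ of distinct groups, let
$R=[m]\setminus(G\cup H)$. Give the $k$ elements $s\in R$, in increasing
order, the weights $t_s=1,2,4,\dots,2^{k-1}$, and define $q=q^{G,H}$ by
\[
q_s=\begin{cases}
\eps^2+\eps^3(2^k-\frac12)&\text{if $s\in G$,}\\
-1&\text{if $s\in H$,}\\
-\eps t_s&\text{if $s\in R$.}
\end{cases}
\]

Take $i\in G$, $j\in H$ and $S\subseteq R$, and solve~\eqref{eq:basic}
for $B=S\cup\{j\}$. In the following estimates $n$ is fixed and
$\eps\to0$. From $M_{BB}z_B=-q_B$ and $M_{BB}=I_{|B|}+O(\eps^2)$ we get
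\[
z_j=1+O(\eps^2),\qquad z_s=\eps t_s+O(\eps^2)\quad(s\in S).
\]
Since $i\notin B$, the $i$th basic value is
\[
w_i=q_i-\eps^2\sum_{s\in B}(1+\eps c_{is})z_s
   =\eps^3\Bigl(2^k-\tfrac12-\sum_{s\in S}t_s-c_{ij}\Bigr)+O(\eps^4).
\]
The coefficient of $\eps^3$ is half an odd integer. There are finitely
many choices of $C,G,H,i,j,S$, so we can fix $\eps$ small enough that $M$
is always a K-matrix and $w_i$ always has the sign of this coefficient.
The sums $\sum_{s\in S}t_s$ take each of the values $0,\dots,2^k-1$ once.
Hence $w_i$ is negative for exactly $c_{ij}$ sets $S\subseteq R$, and
positive for the others.

Apply Lemma~\ref{lem:pack} to $M$ and the $b(b-1)\le n-m$ vectors
$q^{G,H}$, listed in a fixed order. The resulting K-USO of the $n$-cube
shows all these signs, on edges whose positions do not depend on~$C$.
It therefore determines~$C$. The second statement now follows from
Theorem~\ref{thm:upper}.
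\end{proof}

\begin{remark}
We have not tried to optimize the error term. The bounds show that P-USOs
outnumber K-USOs by a factor of at most $2^{O(n^{8/3})}$, but they do not
determine the true order of this ratio.
\end{remark}

\end{document}
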